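# Tight Lower Bounds for Fully Dynamic Connected Components with Event-Level Edge Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately the number of connected components of an $N$-node graph can be released after each of $T$ edge insertions and deletions, under event-level edge differential privacy. The best known algorithm recomputes a noisy answer at regular intervals. Its error is $\tilde O(\min(\sqrt T,N))$ under pure privacy and $\tilde O(\min(T^{1/3},N))$ under approximate privacy, and it even satisfies the stronger item-level notion. The best event-level lower bound was $\Omega(\min(T^{1/4},\sqrt N))$. Raskhodnikova and Steiner left this gap open.

We show that recomputation is optimal in $T$, $N$ and $\varepsilon$, up to subpolynomial factors. For pure privacy, the result is unconditional. For approximate privacy, it holds for all polynomial-time algorithms if learning sparse parities with noise is hard, and unconditionally when $\varepsilon\le T^{-2/5}$. These bounds hold on graphs of maximum degree 2 and also apply to the size of a maximum matching. We also prove, without assumptions, that multiplicative approximation does not remove the polynomial error: for constant $\varepsilon$ and quasi-polynomially small $\delta$, no private algorithm can continually distinguish connected graphs from graphs with $T^{1/20}$ components.

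## 1 Introduction

Networks of people change over time, and their edges are often sensitive. Differential privacy (DP) [DMNS06] under continual release [DNPR10, CSS11] asks for a statistic to be published after every update, so that the whole sequence of answers reveals little about any individual. The number of connected components, $f_{CC}$, is one of the most basic such statistics. On a static graph, it can be released with error $O(1/\varepsilon)$.

Raskhodnikova and Steiner [RS25] studied the *fully dynamic* setting, in which edges are both inserted and deleted. They considered two privacy guarantees. *Item-level* privacy hides the entire history of an edge. *Event-level* privacy hides only one update and the update that later reverses it.

At the item level, they determined the optimal error for $f_{CC}$: for constant $\varepsilon$, it is $\tilde\Theta(\min(\sqrt T,N))$ under pure DP and $\tilde\Theta(\min(T^{1/3},N))$ under approximate DP. At the event level, they proved a lower bound of $\Omega(\min(T^{1/4},\sqrt N))$, as did Epasto et al. [ELMZ24] for pure DP. Matching event-level bounds were known only for *output-determined* algorithms, whose behavior depends on the input only through the true answers [RS25].

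The weaker guarantee can help enormously: for the edge count and the degree list, it reduces the error from polynomial to polylogarithmic. We ask whether it helps at all for connected components.

### 1.1 Our Results

Table 1 summarizes our bounds on additive error. They also hold for the maximum matching size, $f_{MM}$.

| Privacy | Algorithms | Upper bound [RS25] | Lower bound, this work |
|---|---|---|---|
| $\delta=0$, constant $\varepsilon\le 1$ | all | $\tilde O(\min(\sqrt T,N))$ | $\min(\sqrt T,N)^{1-o(1)}$, Theorem 4.1 |
| $\delta=1/T$, constant $\varepsilon\le 1$ | polynomial time, under Assumption 5.2 | $\tilde O(\min(T^{1/3},N))$ | $\min(T^{1/3},N)^{1-o(1)}$, Theorem 5.1 |
| $\delta=1/T$, $\varepsilon\le T^{-2/5}$ | all | $\tilde O(\min(T^{1/3}\varepsilon^{-2/3},N))$ | the same up to $T^{o(1)}$, Theorem 6.1 |

*Table 1: Event-level error for $f_{CC}$. In the first two rows, the previous lower bound was $\Omega(\min(T^{1/4},\sqrt N))$. The last two rows assume that $N$, $T$, $\varepsilon N$ and $\varepsilon T$ are polynomially related.*

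**Pure DP.** The optimal event-level error is $\min(\sqrt{T/\varepsilon},N)$ up to a subpolynomial factor. This doubles the known exponents of both $T$ and $N$. It also separates pure from approximate event-level privacy by a polynomial factor.

**Approximate DP.** No polynomial-time algorithm improves polynomially on recomputation, unless parities of logarithmically many variables can be learned efficiently from noisy examples. The standard learning parity with noise (LPN) assumption suffices if, as in the tables of [RS25], factors polynomial in $\frac1\varepsilon\log\frac1\delta$ are suppressed (Corollary 5.5). For small $\varepsilon$, no assumption is needed.

**Multiplicative error.** Suppose $N\le T/2$, so that there is time to connect the graph. Our pure-DP bound then holds for the sum of the multiplicative and additive errors. Our bound for efficient algorithms survives every constant multiplicative factor, if the assumption holds at every constant noise rate. Theorem 6.2 gives an unconditional polynomial bound on the sum of the two errors under approximate DP with $\varepsilon=1$.

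### 1.2 Our Techniques

Item-level lower bounds write a person's entire row of data into the history of one edge. Event-level privacy does not protect such a history. Earlier event-level reductions therefore stored one bit per gadget and used a reconstruction attack, which loses a square root. We instead store a secret in edges that are inserted once, and let connectivity *decode* it.

**Counting parities.** We represent each secret bit by two edges that are either parallel or crossed. Temporary edges, which do not depend on the secret, chain these pairs together. A chain produces an extra component exactly when its bits have a prescribed parity. Verbin and Yu [VY11] used such gadgets for streaming lower bounds. Here they let us repeatedly count the satisfied equations in a list of linear equations on disjoint sets of secret bits.

**Locally correctable codes.** For pure DP, the secret is a codeword of length $m$ in which every bit is the parity of each of $m^{1-o(1)}$ disjoint sets. With $O(m)$ updates, any chosen bit can be made to shift the component count by $m^{1-o(1)}$. An accurate algorithm thus reveals the codeword in $O(m^2)$ steps. When the rate is close to 1, this contradicts a packing argument in the style of [HT10]. The multiplicity codes of Kopparty, Saraf and Yekhanin [KSY14] have both properties.

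**Encrypted fingerprinting codes.** For approximate DP, the permanent edges hold short keys, and the temporary edges hold an encrypted fingerprinting code. This follows the traitor-tracing approach of Dwork et al. [DNRRV09] and Ullman [Ull13]. Our setting adds two requirements. A key must be erasable by changing only $O(\log T)$ updates, and a graph with very few nodes must be able to decrypt. Sparse noisy parities meet both.

**Hints.** For Theorem 6.2, the attack first runs a private Gaussian mechanism of its own. Given this hint, polynomially many disjoint pieces of the secret each predict the same Hadamard coefficient. Their predictions agree, so they switch many components on or off together.

### 1.3 Additional Related Work

Fichtenberger, Henzinger and Ost [FHO21] studied many graph statistics under continual release. The method of embedding a sequence of batch queries in a stream is due to Jain et al. [JRSS23]. Bun, Ullman and Vadhan [BUV14] derived DP lower bounds from fingerprinting codes, and De [De12] proved packing bounds for nonlinear low-sensitivity queries.

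Aryanfard et al. [AHSS25] extended the $T^{1/4}$ bound for matching to insertion-only streams. They also proved lower bounds against multiplicative approximation at the item level. At the event level, Aamand, Chen and Silwal [ACS26] showed that distinct elements can be counted with polylogarithmic multiplicative and additive error. Theorem 6.2 rules out such an algorithm for connected components.

### 1.4 Discussion and Open Questions

One case remains open for $f_{CC}$. For computationally unbounded algorithms with constant $\varepsilon$ and $\delta=1/\mathrm{poly}(T)$, the exponent of $T$ still lies between $1/4$ and $1/3$. Under Assumption 5.2, any exponent below $1/3$ would require superpolynomial time. We also do not know whether the subpolynomial loss in Theorem 4.1 is necessary. Our gadgets rely on long paths and give nothing for the degree histogram.

### 1.5 Organization of Technical Sections

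Section 2 gives definitions, and Section 3 develops the framework. Section 4 treats pure DP. Sections 5 and 6 treat approximate DP, with and without computational assumptions.

## 2 Preliminaries

Logarithms are base 2, and $[n]=\{1,\dots,n\}$.

### 2.1 Graph Sequences

We use the model of [RS25]. A *dynamic graph sequence* $(G_1,\dots,G_T)$ starts from the empty graph on $N$ nodes. Each step inserts an absent edge, deletes a present edge, or does nothing. A continual release algorithm produces an output after each step.

**Definition 2.1 (Event-level edge-DP).** Two sequences are *neighbors* if one is obtained from the other by replacing with no-ops one update and the next update of the same edge, if there is one. An algorithm $\mathcal A$ is *event-level $(\varepsilon,\delta)$-edge-DP* if
$$\Pr[\mathcal A(\mathcal S)\in O]\le e^{\varepsilon}\Pr[\mathcal A(\mathcal S')\in O]+\delta$$
for all neighbors $\mathcal S,\mathcal S'$ and all sets $O$ of output sequences. We call such an algorithm *$(\varepsilon,\delta)$-private*.

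If $\mathcal S$ and $\mathcal S'$ are joined by at most $g$ neighbor steps, iterating the definition gives *group privacy*:
$$\Pr[\mathcal A(\mathcal S)\in O]\le e^{g\varepsilon}\big(\Pr[\mathcal A(\mathcal S')\in O]+g\delta\big).\tag{1}$$

### 2.2 Problem Definitions

An algorithm with outputs $a_1,\dots,a_T$ is *$(\rho,\alpha)$-accurate* for $f$ if, on every input sequence, with probability at least $2/3$,
$$f(G_t)-\alpha\le a_t\le\rho f(G_t)+\alpha\qquad\text{for all }t\in[T].$$
It is *$\alpha$-accurate* if this holds with $\rho=1$. Except in Theorem 6.2, our proofs use accuracy and privacy only on sequences of maximum degree 2.

## 3 A Lower Bound Framework Based on Parities

This section shows that an accurate algorithm can count satisfied parity equations. Fix $N$ and $T$, and let $N_0=\min(N,\lfloor T/2\rfloor)$.

**Definition 3.1 (Necklaces and separators).** A *necklace with $b$ beads* is the disjoint union of a path and $b$ odd cycles, on $N_0$ nodes in total, together with $N-N_0$ isolated nodes.

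An *$(L,U)$-separator* is a continual release algorithm that outputs bits and has the following guarantee on every sequence of maximum degree 2. With probability at least $2/3$, it outputs 0 at all steps where the graph is a necklace with at most $L$ beads, and 1 at all steps where it is a necklace with at least $U$ beads.

**Lemma 3.2 (Accuracy gives separators).** Comparing the outputs of an algorithm with a fixed threshold gives an $(L,U)$-separator with the same privacy parameters in each of these cases:

1. The algorithm is $\alpha$-accurate for $f_{CC}$ or $f_{MM}$, and $U-L>4\alpha+1$.
2. The algorithm is $(\rho,\alpha)$-accurate for $f_{CC}$, $N\le T/2$, and $U\ge\rho(L+1)+2\alpha$.

*Proof.* A necklace with $b$ beads has $f_{CC}=1+b+N-N_0$ and $f_{MM}=\lfloor(N_0-b)/2\rfloor$. In the second case, $N_0=N$. In both cases, the ranges of permitted outputs for $b\le L$ and for $b\ge U$ lie on opposite sides of a threshold. ∎

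**Definition 3.3 (Parity rounds).** Let $x\in\mathbb F_2^m$. A *query* is a pair $(S,c)$ with $S\subseteq[m]$ and $c\in\mathbb F_2$. It is *satisfied* if $c+\sum_{j\in S}x_j=1$. A *round* $Q$ is a list of at most $m$ queries with pairwise disjoint sets. Its value $\mathrm{val}(Q,x)$ is the number of satisfied queries.

**Lemma 3.4 (Reduction from parity rounds).** Suppose $9m\le N$ and $32mk\le T$. There are fixed times $t_1,\dots,t_k$ and a polynomial-time transformation from a secret $x\in\mathbb F_2^m$ and rounds $Q_1,\dots,Q_k$ to a sequence of maximum degree 2, such that:

- For fixed rounds, secrets that differ in one bit give sequences joined by 4 neighbor steps.
- For each $i\in[k]$, the graph $G_{t_i}$ is a necklace with $\mathrm{val}(Q_i,x)$ beads.

*Proof.* For each $j\in[m]$, create a *switch* with an input pair $(u_{j,0},u_{j,1})$ and an output pair $(v_{j,0},v_{j,1})$. Also create $5m$ auxiliary nodes and $N_0-9m$ padding nodes. The remaining nodes stay isolated.

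In the initialization phase, reserve one time step for each of the four possible edges $u_{j,b}v_{j,b'}$ of each switch. Insert the edge at that step if $b'=b+x_j$, and otherwise do nothing. Then join the padding nodes into a path. These edges are never deleted.

Each round inserts the *temporary edges* described below and then deletes them. To *link* a pair $(a_0,a_1)$ to a pair $(a_0',a_1')$ means to add the edges $a_0a_0'$ and $a_1a_1'$. For each query $(S,c)$, take five auxiliary nodes $p,p',o,o',o''$ not yet used in this round, and proceed as follows.

1. Link $(p,o)$ to the input pair of the first switch in $S$.
2. Link the output pair of each switch in $S$ to the input pair of the next one.
3. Link the last output pair to $(p',o')$ if $c=1$, and to $(o',p')$ if $c=0$. If $S$ is empty, $(p,o)$ serves as the last output pair.
4. Add the edges $o'o''$ and $o''o$.

For each switch $j$ unused in this round, add the edge $v_{j,0}v_{j,1}$. This makes the switch a path from $u_{j,0}$ to $u_{j,1}$. Regard each unused auxiliary node as a one-node path.

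We show below that each query contains a path from $p$ to $p'$. Concatenate these paths, the unused switches, the unused auxiliary nodes, and the padding path by joining their endpoints. None of the temporary edges depends on $x$.

*Correctness.* In a query $(S,c)$, the strand starting at $p$ leaves the last switch in position $\sum_{j\in S}x_j$. It therefore reaches $p'$ exactly when the query is satisfied. In that case, the other strand joins $o$ to $o'$ and closes into a cycle of odd length $2|S|+3$. Otherwise, the query forms a single path $p,\dots,o',o'',o,\dots,p'$. So once all temporary edges of a round are present, the graph is a necklace with one bead per satisfied query. Every graph in the sequence is a subgraph of a necklace and has maximum degree at most 2.

No temporary edge has the form $u_{j,b}v_{j,b'}$. To flip $x_j$, we can thus replace two insertions with no-ops, and then replace two no-ops with insertions. Each replacement is a neighbor step and keeps the degrees at most 2.

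*Analysis.* Initialization takes at most $N_0\le T/2$ steps. A necklace has $N_0-1$ edges, so each round has at most $7m$ temporary edges. We allot $8m$ steps to insert them and $8m$ to delete them, and let $t_i$ be the end of the insertion phase of round $i$. The rounds take $16mk\le T/2$ steps. All unused steps are no-ops. ∎

## 4 Lower Bound for Pure DP via Locally Correctable Codes

The following theorem matches the upper bound $O(\min(\sqrt{(T\log T)/\varepsilon},N))$ of [RS25] up to a subpolynomial factor.

**Theorem 4.1 (Pure DP).** Let $\varepsilon\in(0,1]$, and suppose $K=\min(\sqrt{\varepsilon T},\varepsilon N)$ is sufficiently large. Every $(\varepsilon,0)$-private algorithm that is $\alpha$-accurate for $f_{CC}$ or $f_{MM}$ has
$$\alpha\ \ge\ \min\big(\sqrt{T/\varepsilon},\,N\big)\cdot2^{-O(\sqrt{\log K\log\log K})}.$$
If $N\le T/2$, the same bound holds for $\rho+\alpha$ whenever the algorithm is $(\rho,\alpha)$-accurate for $f_{CC}$.

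A *recovery set* for coordinate $j$ of a binary linear code is a set $S$ such that $y_j=\sum_{i\in S}y_i$ for every codeword $y$. We use multiplicity codes [KSY14], whose disjoint recovery sets were studied by Asi and Yaakobi [AY19]. We include a proof to obtain the parameters we need.

**Lemma 4.2 (Codes with many recovery sets).** For every sufficiently large $M$, there is a binary linear code of length $m\le M$ and dimension at least $m/2$ such that:

1. Every coordinate has $r$ pairwise disjoint recovery sets, where $m\ge r\ge M\cdot2^{-O(\sqrt{\log M\log\log M})}$.
2. For some $z\in\mathbb F_2^m$ and $w\in[m]$, the set $\mathcal P$ of codewords within Hamming distance $w$ of $z$ has size at least $(2e^8)^w$.

*Proof.* Set $\eta=e^{-8}/8$ and $d=\lceil\sqrt{\log M/\log\log M}\rceil$. Let $\mu$ be the least power of two that is at least $2d^2/\eta$. Let $q$ be the largest power of two with $(q\mu)^d\log M\le M$. For large $M$, we have $q\ge\mu$.

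For a polynomial $P\in\mathbb F_q[X_1,\dots,X_d]$ of total degree less than $\mu(q-1)$, write
$$P(a+Z)=\sum_{\mathbf i}P^{(\mathbf i)}(a)Z^{\mathbf i}.$$
The *symbol at $a$* is the list of values $P^{(\mathbf i)}(a)$ with $|\mathbf i|<\mu$. The codeword of $P$ lists the symbols at all $a\in\mathbb F_q^d$, written in a fixed basis of $\mathbb F_q$ over $\mathbb F_2$. Its length is $m=q^d\binom{\mu+d-1}{d}\log q\le M$.

*Rate.* By the multiplicity Schwartz–Zippel lemma [DKSS13], a nonzero polynomial of degree less than $\mu q$ cannot vanish to order $\mu$ on all of $\mathbb F_q^d$. So the encoding is injective, and its rate is
$$\prod_{i=0}^{d-1}\frac{\mu(q-1)+i}{q(\mu+i)}\ \ge\ \Big(1-\frac1q\Big)^d\Big(1-\frac d\mu\Big)^d\ \ge\ 1-\frac{2d^2}\mu\ \ge\ 1-\eta.$$

*Recovery sets.* Fix a point $a$ and a direction $v=(1,v_2,\dots,v_d)$, and let $P_v(t)=P(a+tv)$. The symbol at $a+t_0v$ determines $P_v$ modulo $(t-t_0)^\mu$. Since $\deg P_v<\mu(q-1)$, the symbols for the $q-1$ values $t_0\ne0$ determine $P_v$.

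For $j<\mu$, the coefficient of $t^j$ in $P_v$ is $\sum_{|\mathbf i|=j}P^{(\mathbf i)}(a)v^{\mathbf i}$. This is a polynomial in $v_2,\dots,v_d$ of degree less than $\mu$. Its coefficients are therefore determined by its values on any grid $A_2\times\dots\times A_d$ with all $|A_i|=\mu$. Hence the symbols on the lines in these directions, excluding the point $a$, determine the symbol at $a$. Every step is linear, so each bit at $a$ is a fixed parity of bits on those lines.

Partition $\mathbb F_q^{d-1}$ into $r=(q/\mu)^{d-1}$ such grids. Lines in distinct directions meet only at $a$, so the resulting recovery sets are disjoint. Clearly $r\le m$. The maximality of $q$ and the bound $q\le M^{1/d}$ give
$$r\ \ge\ \frac{M}{M^{1/d}(2\mu^2)^d\log M}\ =\ M\cdot2^{-O(\sqrt{\log M\log\log M})}.$$

*Many codewords in a ball.* Let $w=\lceil\eta m\rceil\le2\eta m$. For uniform $z$, the expected number of codewords at distance $w$ from $z$ is at least
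$$2^{-\eta m}\binom mw\ \ge\ 2^{-w}(2\eta)^{-w}=(2e^8)^w.$$
Some $z$ attains this value. ∎

*Proof of Theorem 4.1.* Apply Lemma 4.2 with $M=K/18$, and let $R=\lceil1/\varepsilon\rceil\le2/\varepsilon$. For $y\in\mathbb F_2^m$, let the secret consist of $R$ copies of $y$. We use $m$ rounds. Round $j$ contains the query $(S,0)$ for each of the $r$ recovery sets $S$ of coordinate $j$, in each copy. The rounds do not depend on $y$. Since $9Rm\le N$ and $32Rm^2\le T$, Lemma 3.4 gives a sequence $\mathcal S(y)$.

Suppose there is an $(\varepsilon,0)$-private $(0,Rr)$-separator. If $y$ is a codeword, round $j$ has value $Rr\cdot y_j$. So on $\mathcal S(y)$, the outputs at times $t_1,\dots,t_m$ spell $y$ with probability at least $2/3$.

For $y\in\mathcal P$, the sequences $\mathcal S(y)$ and $\mathcal S(z)$ are joined by at most $4Rw$ neighbor steps. By (1), the outputs on $\mathcal S(z)$ spell $y$ with probability at least $\frac23e^{-8w}$. These events are disjoint for distinct $y$, yet their probabilities sum to at least $\frac23\cdot2^w>1$.

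Thus no such separator exists. Lemma 3.2 gives $4\alpha+1\ge Rr$ in the additive case and $\rho+2\alpha>Rr$ in the multiplicative case. The theorem follows because $RK\ge\min(\sqrt{T/\varepsilon},N)$. ∎

## 5 Lower Bound for Approximate DP via Traitor Tracing

For $\delta=1/T$, the algorithm of [RS25] runs in polynomial time and has error $\tilde O(K/\varepsilon)$, where from now on
$$K=\min\big((\varepsilon T)^{1/3},\,\varepsilon N\big),\qquad\text{so that}\qquad K/\varepsilon=\min\big(T^{1/3}\varepsilon^{-2/3},\,N\big).$$

**Theorem 5.1 (Approximate DP, efficient algorithms).** Suppose Assumption 5.2 holds for some noise rate $\tau$. Fix $\kappa\in(0,1)$ and a polynomial $p$. Let $T$ be sufficiently large, $\varepsilon\in(0,1]$, and $K\ge(NT)^\kappa$. Every $(\varepsilon,1/T)$-private algorithm that runs in total time $p(NT)$ and is $\alpha$-accurate for $f_{CC}$ or $f_{MM}$ has
$$\alpha\ge K^{1-\kappa}/\varepsilon.$$
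If $N\le T/2$, the same holds for $(\rho,\alpha)$-accuracy for $f_{CC}$, for each fixed $\rho<(1-\tau)/\tau$.

Let $\tau\in(0,1/2)$ be a constant. A *noisy sample* for a key $y\in\mathbb F_2^s$ is a pair $(a,\langle a,y\rangle+e)$, where $a\in\mathbb F_2^s$ is uniform and $e$ is an independent bit that equals 1 with probability $\tau$. A *uniform sample* is a uniform element of $\mathbb F_2^s\times\mathbb F_2$.

**Assumption 5.2 (Sparse parities with noise).** Let $y\in\mathbb F_2^s$ be a uniform vector of Hamming weight $\lceil\log s\rceil$. For every constant $C$ and all sufficiently large $s$, no circuit of size $s^C$ distinguishes independent noisy samples for $y$ from independent uniform samples with advantage $s^{-C}$.

This is a standard hard problem in learning theory [FGKP09]. The best known algorithms for it take time $s^{\Omega(\log s)}$ [Val15, CSZ25].

The distinguishing form follows from the hardness of recovering $y$. Indeed, rerandomizing coordinate $j$ of $a$ makes the samples uniform if $y_j=1$ and leaves their distribution unchanged otherwise. Running a distinguisher on many batches, each with randomly permuted coordinates, therefore reveals $y_j$.

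The *LPN assumption* [BFKL93] is the same statement as Assumption 5.2 with $y$ uniform in $\mathbb F_2^s$.

For $Y\in\{0,1\}^{n\times k}$, a word $\omega\in\{0,1\}^k$ is *feasible* if it agrees with every constant column of $Y$. Let $Y_{-i}$ denote $Y$ without row $i$.

**Lemma 5.3 (Fingerprinting codes [Tar08]).** For $n\ge4$ and $\xi\in(0,1/2)$, there are $k=O(n^2\log(n/\xi))$ and a distribution on pairs $(Y,\mathrm{Acc})$, with $Y\in\{0,1\}^{n\times k}$ and $\mathrm{Acc}:\{0,1\}^k\to2^{[n]}$, such that for every randomized map $F$:

1. $\Pr[F(Y)\text{ is feasible and }\mathrm{Acc}(F(Y))=\emptyset]\le\xi$.
2. $\Pr[i\in\mathrm{Acc}(F(Y_{-i}))]\le\xi$ for each $i\in[n]$.

Moreover, each test $i\in\mathrm{Acc}(\omega)$ is a linear threshold function of $\omega$.

We say that the users in $\mathrm{Acc}(\omega)$ are *accused*.

**Lemma 5.4 (Reduction from noisy parities).** Let $\tau<\tau'<1/2$, $n\ge4$ and $R\ge1$. Let $\mathcal D$ be a distribution on keys in $\mathbb F_2^s$ of weight at most $\lambda$. Set $g=4\lambda R$ and $\xi=e^{-g\varepsilon}/(20n)$, and let $k$ be as in Lemma 5.3. Suppose
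$$9Rns\le N,\qquad32Rnsk\le T,\qquad4nge^{g\varepsilon}\delta\le1,\qquad ke^{-2(\tau'-\tau)^2n}\le\tfrac1{10}.\tag{2}$$
If there is an $(\varepsilon,\delta)$-private $(\tau'Rn,(1-\tau')Rn)$-separator with running time $\mathrm{poly}(NT)$, then a circuit of size $\mathrm{poly}(NT)$ distinguishes $k$ noisy samples for a key from $\mathcal D$ from $k$ uniform samples, with advantage at least $e^{-g\varepsilon}/(5n)$.

*Proof.* We compare three experiments.

*Experiment 0.* Draw $(Y,\mathrm{Acc})$ from Lemma 5.3. For each user $i\in[n]$, draw a key $y_i$ from $\mathcal D$ and $k$ noisy samples $(a_{i,j},b_{i,j})$ for it, with noise bits $e_{i,j}$.

The secret consists of $R$ copies of each key and has length $Rns$. Round $j$ contains, for each copy of each key $y_i$, the query
$$\big(\mathrm{supp}(a_{i,j}),\ b_{i,j}+Y_{i,j}\big)$$
on that copy. By (2), Lemma 3.4 applies. Run the separator on the resulting sequence, and let $\omega$ be its outputs at times $t_1,\dots,t_k$.

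The queries of user $i$ in round $j$ are satisfied exactly when $Y_{i,j}+e_{i,j}=1$. By Hoeffding's inequality and (2), with probability at least $9/10$, every round has at most $\tau'n$ nonzero noise bits. In that case, an all-zero column of $Y$ gives value at most $\tau'Rn$, and an all-one column gives value at least $(1-\tau')Rn$. So $\omega$ is feasible with probability at least $2/3-1/10$.

By Lemma 5.3(1), somebody is accused with probability at least $1/2$. Fix a user $i$ who is accused with probability $P_0\ge1/(2n)$.

*Experiment 1.* Proceed as in Experiment 0, but replace the copies of $y_i$ in the secret by zeros. The rounds stay the same. At most $\lambda R$ secret bits change, so the two sequences are joined by at most $g$ neighbor steps. Apply (1) for each fixed outcome of the initial draws, and average. User $i$ is now accused with probability
$$P_1\ \ge\ e^{-g\varepsilon}P_0-g\delta\ \ge\ e^{-g\varepsilon}/(4n).$$

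*Experiment 2.* Proceed as in Experiment 1, but give user $i$ uniform samples. The bits $b_{i,j}+Y_{i,j}$ are now uniform and independent of everything else used to build the sequence. So $\omega$ is a randomized function of $Y_{-i}$. By Lemma 5.3(2), user $i$ is accused with probability $P_2\le\xi$.

*The distinguisher.* Experiments 1 and 2 depend on $y_i$ only through the samples of user $i$. Given $k$ challenge samples, use them as the samples of user $i$, run the experiment, and report whether $i$ is accused. The advantage is $P_1-P_2\ge e^{-g\varepsilon}/(5n)$.

By averaging, we can fix all randomness other than the challenge without reducing the advantage. Linear threshold functions have polynomial-size circuits, so the result is a circuit of size $\mathrm{poly}(NT)$. ∎

*Proof of Theorem 5.1.* Choose a constant $\tau'\in(\tau,1/2)$ with $\rho\tau'<1-\tau'$, taking $\rho=1$ in the additive case. Set
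$$s=\lceil K^{\kappa/20}\rceil,\qquad\lambda=\lceil\log s\rceil,\qquad n=\lfloor K/s^2\rfloor,\qquad R=\lceil1/\varepsilon\rceil.$$
For large $T$, we have $e^{g\varepsilon}\le e^{8\lambda}\le s^{12}$, and hence $k=O(n^2\log K)$. The first three conditions in (2) hold with $\delta=1/T$, because
$$9Rns\le\frac{18K}{\varepsilon s}\le N,\qquad32Rnsk=O\Big(\frac{K^3\log K}{\varepsilon s^5}\Big)\le T,\qquad4nge^{g\varepsilon}\le\frac{32\lambda Ks^{10}}{\varepsilon}\le\frac{K^3}\varepsilon\le T.$$
The fourth holds because $k$ is polynomial in $n$.

Since $NT\le s^{20/\kappa^2}$, a separator as in Lemma 5.4 would give a circuit of size $\mathrm{poly}(s)$ with advantage at least $1/(5ns^{12})=1/\mathrm{poly}(s)$. This contradicts Assumption 5.2. By Lemma 3.2, we conclude that $4\alpha+1\ge(1-2\tau')Rn$ in the additive case, and $2\alpha+\rho>(1-\tau'-\rho\tau')Rn$ in the multiplicative case. In both cases, $\alpha=\Omega(K^{1-\kappa/10}/\varepsilon)$, which exceeds $K^{1-\kappa}/\varepsilon$ for large $T$. ∎

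**Corollary 5.5 (Lower bound from standard LPN).** Suppose the LPN assumption holds for some $\tau$, and $N$ and $T$ are polynomially related. For all constants $c\in(0,1)$ and $C>0$, no polynomial-time $(\varepsilon,\delta)$-private algorithm for $f_{CC}$ or $f_{MM}$ achieves error
$$O\Big(\min(T^{1/3},N)^{1-c}\cdot\big(\tfrac1\varepsilon\log\tfrac T\delta\big)^C\Big)$$
for all settings of $\varepsilon,\delta\in(0,1)$.

*Proof.* Let $M=\min(T^{1/3},N)$. Apply Lemma 5.4 to uniform keys, with $s=\lambda=\lceil M^{c/(2C+8)}\rceil$, $R=1$, $n=\lfloor M/s^2\rfloor$, $\varepsilon=1/s$ and $\delta=1/T$. Then $g\varepsilon=4$ and $k=O(n^2\log n)$, so (2) holds for large $T$. As above, the error must be $\Omega(M/s^2)$. This exceeds the displayed bound, because $s^{C+2}=O(M^{c/2})$. ∎

## 6 Unconditional Lower Bounds for Approximate DP

### 6.1 A Tight Bound for Small $\varepsilon$

When $\varepsilon$ is small, group privacy protects an entire codeword, and encryption becomes unnecessary.

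**Theorem 6.1 (Small $\varepsilon$).** Fix $\kappa\in(0,1)$. Let $T$ be sufficiently large, $\varepsilon\le T^{-2/5}$, and $K\ge(NT)^\kappa$. Every $(\varepsilon,1/T)$-private algorithm that is $\alpha$-accurate for $f_{CC}$ or $f_{MM}$ has $\alpha\ge K^{1-\kappa}/\varepsilon$.

*Proof.* The hypotheses imply $K^2\le1/\varepsilon\le T$. Lemma 4.2 with $M=1/\varepsilon$ gives a code with $1/\varepsilon\ge m\ge r\ge K^{-\kappa/4}/\varepsilon$.

Draw $(Y,\mathrm{Acc})$ from Lemma 5.3 with $n=\lfloor K^{1-\kappa/2}\rfloor$ and $\xi=e^{-4}/(20n)$. Then $k=O(K^{2-\kappa}\log K)\le r/2$, which is at most the dimension of the code. So we can fix $k$ coordinates on which codewords take all $2^k$ values, and encode each row of $Y$ as a codeword that agrees with the row there.

The secret is the concatenation of these $n$ codewords. Round $j$ contains $(S,0)$ for the $r$ recovery sets $S$ of the $j$th chosen coordinate, in each codeword. Its value is $r\sum_iY_{i,j}$. Lemma 3.4 applies, since $9nm\le K/\varepsilon\le N$ and $32nmk\le K^3/\varepsilon\le T$.

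A private $(0,nr)$-separator would output a feasible word with probability at least $2/3$. Some fixed user $i$ would then be accused with probability at least $1/(2n)$. Replacing that user's codeword by zeros takes at most $4m\le4/\varepsilon$ neighbor steps and makes the sequence a function of $Y_{-i}$. By (1),
$$\frac1{2n}\le e^4\Big(\xi+\frac{4m}T\Big)\le\frac1{20n}+\frac{4e^4}{nK^2},$$
which is false for large $K$. Lemma 3.2 now gives $4\alpha+1\ge nr=\Omega(K^{1-3\kappa/4}/\varepsilon)$. ∎

### 6.2 Multiplicative Error at Constant $\varepsilon$

**Theorem 6.2 (Connected versus many components).** Let $N\le T/2$, let $M=\min(\sqrt T,N)$ be sufficiently large, and let $\delta=2^{-\log^4M}$. No $(1,\delta)$-private algorithm can, with probability $2/3$ on every sequence, output 0 whenever the graph is connected and 1 whenever it has more than $M^{1/10}$ components. Consequently, every $(1,\delta)$-private algorithm that is $(\rho,\alpha)$-accurate for $f_{CC}$ has $\rho+2\alpha\ge M^{1/10}$.

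We first extend the framework from parities to branching programs. A *parity program* is a directed acyclic graph with a start node, an accepting sink and a rejecting sink. Each non-sink node is labeled with a nonempty set $S\subseteq[m]$ and has two successors; the computation follows the one indexed by $\sum_{j\in S}x_j$. A *program round* is a list of at most $m$ programs in which the labels of all nodes are pairwise disjoint.

**Lemma 6.3 (Reduction from program rounds).** Suppose $9m\le N\le T/2$ and $32mk\le T$. A secret $x\in\mathbb F_2^m$ and $k$ program rounds can be transformed into a sequence in which $f_{CC}(G_{t_i})-1$ is the number of accepting programs in round $i$. For fixed rounds, flipping one secret bit takes 4 neighbor steps.

*Proof.* Use the switches and schedule of Lemma 3.4, with $3m$ auxiliary nodes and one hub. Join all other nodes permanently to the hub.

In each round, represent the program nodes by auxiliary nodes. For a node $\nu$ labeled $S$, link the switches in $S$ into a chain. Join $\nu$ to input 0 of the chain, and join output $b$ of the chain to the successor of $\nu$ with index $b$. One strand then connects $\nu$ to the successor selected by $x$, and the other is a pendant path. Each program thus forms two trees, one for each sink.

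Join the hub to all start nodes, accepting sinks, unused auxiliary nodes, and inputs of unused switches. The tree of a rejecting sink stays separate from the hub exactly when it does not contain the start node, that is, when the program accepts. Everything else is connected to the hub. A round uses at most $6m$ temporary edges, none of which depends on $x$ or lies inside a switch. ∎

Sinha and Thathachar [ST97] showed that every threshold function $x_1+\dots+x_s\ge\theta$ has a branching program of size $O(s\log^3s)$. Apply this with $2s$ variables, and fix the $s$ most often queried variables to 0. In the resulting program, each variable is queried at $O(\log^3s)$ nodes. Negating inputs extends this to sums with coefficients $\pm1$.

*Proof of Theorem 6.2.* Suppose such an algorithm exists. Let $d$ be the largest integer with $70^d\le M$, and let $n=64^d$. Apply Lemma 4.2 with length bound $\log^{3.5}M$. This gives a code of length $m_0$ with $r\ge\log^{3.4}M$, along with $z$, $w$ and $\mathcal P$.

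Let $X$ be a matrix with $n$ rows drawn independently and uniformly from $\mathcal P$. The secret is $X$, so $m=nm_0$. We reconstruct most rows of $X$ by estimating the Hadamard transform of each column, viewed as a real vector.

*Hints.* Let $B$ be the $65\times64$ matrix obtained by stacking $\frac{\sqrt8}3I$ on the row $\frac13\mathbf 1^\top$. Its columns have unit norm. For each column $x$ of $X$, compute the *hint* $B^{\otimes d}x+Z$, where $Z$ has fresh independent $N(0,\sigma^2)$ entries and $\sigma=10\sqrt{m_0}$. Replacing one row of $X$ changes the noiseless hints by at most $\sqrt{m_0}$ in Euclidean norm. By the standard guarantee of the Gaussian mechanism, the hints are $(1,0.01)$-DP with respect to rows.

Let $H$ be a $64\times64$ Hadamard matrix. For a row $h=h_1\otimes\dots\otimes h_d$ of $H^{\otimes d}$ and $\pi\in\{\pm1\}^d$, define
$$c_\pi=\bigotimes_{i=1}^d\frac{h_i+\pi_i\mathbf 1}2.$$
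These $2^d$ vectors have entries in $\{0,\pm1\}$, have disjoint supports, and sum to $h$. Each factor equals $B^\top\ell$ for $\ell=\big(\frac3{2\sqrt8}h_i,\frac32\pi_i\big)$, and $\|\ell\|_2=9/2$. So the hint gives an estimate $\hat c_\pi$ of $\langle c_\pi,x\rangle$ whose *residual*
$$e_\pi=\langle c_\pi,x\rangle-\hat c_\pi$$
is a centered Gaussian with standard deviation $\sigma(9/2)^d$. With probability $1-o(1)$, the residuals for all $x,h,\pi$ have absolute value at most $E=\sigma(9/2)^d\log M$.

For fixed $x$ and $h$, let $\bar e$ be the mean residual. Then
$$\langle h,x\rangle=\sum_\pi\hat c_\pi+2^d\bar e.\tag{3}$$

*Many disjoint estimates of $\bar e$.* Set $\Delta=4^d/(10\sqrt{m_0})$. Let $\gamma$ be the least power of two that is at least $(E\log M/\Delta)^2$, so $\gamma=(81/64)^d\,\mathrm{polylog}\,M$. Randomly partition $\{\pm1\}^d$ into groups of size $\gamma$. Since $128/81>70^{1/10}$, the number of groups is
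$$(128/81)^d/\mathrm{polylog}\,M>M^{1/10}.$$
Condition on the bound on the residuals. By Hoeffding's inequality for sampling without replacement, the mean residual of a group differs from $\bar e$ by more than $\Delta/4$ with probability at most $2e^{-(\log^2M)/32}$. So with probability $1-o(1)$, this happens for no group and no pair $(x,h)$.

*Rounds.* Use one round for each column $x$, each row $h$, and each multiple $\theta$ of $\Delta/4$ in $[-2E,2E]$. The round has one program per group, which accepts if the group's mean residual is at least $\theta$.

Given the hints, each program computes a threshold of a signed sum of entries of $x$. Different programs use disjoint entries, so each entry is queried at $O(\log^3M)\le r$ nodes in total. Label these nodes with distinct recovery sets of that entry, within its row of $X$. This gives a valid program round, determined by the hints and the partition.

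There are $k=72^d\,\mathrm{polylog}\,M$ rounds. Thus $32mk=4608^d\,\mathrm{polylog}\,M\le70^{2d}\le T$ and $9m\le N$, so Lemma 6.3 applies.

*Reconstruction.* If $\theta\le\bar e-\Delta/4$, all programs accept, and the graph has more than $M^{1/10}$ components. If $\theta>\bar e+\Delta/4$, all reject, and the graph is connected. So with probability at least $2/3-o(1)$, for every pair $(x,h)$, the largest $\theta$ answered with 1 is within $\Delta$ of $\bar e$.

By (3), we then know every $\langle h,x\rangle$ to within $2^d\Delta=\sqrt n/(10\sqrt{m_0})$. Inverting the Hadamard transform estimates $x$ with squared Euclidean error at most $n/(100m_0)$. Rounding gets at most $n/(25m_0)$ of its entries wrong. Over all $m_0$ columns, at least $96\%$ of the rows are recovered exactly. Hence some fixed row $j$ is recovered with probability at least $0.6$.

*Privacy.* Run the same procedure with row $j$ replaced by $z$. Its output is independent of the original row, so it guesses that row with probability at most $1/|\mathcal P|$.

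The hints are $(1,0.01)$-DP. For fixed hints and partition, the two graph sequences are joined by at most $4w$ neighbor steps. By (1) and basic composition,
$$0.6\ \le\ \frac{e^{1+4w}}{(2e^8)^w}+0.01+4we^{4w}\delta.$$
The first term is below $0.03$, and the last is $o(1)$ because $w\le\log^{3.5}M$. This is a contradiction. ∎
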